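# Naturally Light Scalars for Double Beta Decay without Supersymmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Burgess and Hernández found that observable scalar emission in double beta decay, with lepton number broken near 1 keV, could be made technically natural only with the help of supersymmetry. We remove this requirement by making the light scalars pseudo-Goldstone bosons of a symmetry of the sterile neutrinos. To all orders in the other couplings, their potential then starts at fourth order in the active-sterile mixing, $\theta$. We compute it in closed form at one loop. The correction to the squared scalar mass is smaller than in the usual models by a factor $\theta^4$, while the double beta amplitude is undiminished. A second version of the model couples the scalar to virtual neutrinos but, at tree level, not to real ones. It gives an effective double beta coupling of $3\times10^{-6}$, just below the present limit, with an on-shell coupling under $4\times10^{-11}$. By our estimates it satisfies the cosmological and supernova bounds that exclude conventional models of this strength, provided the universe was never hotter than about 40 MeV.

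## 1. Introduction

Models in which a scalar is emitted in double beta ($\beta\beta$) decay face two difficulties. The first is naturalness. An electroweak-singlet scalar, $\phi$, reaches the electron neutrino through a sterile neutrino of mass $M$ and mixing $\theta$. Its effective coupling is $g\simeq h\theta^2$, where $h$ is its Yukawa coupling to the sterile state. Loops of that state shift its mass by

$$
\delta m_\phi\sim\frac{hM}{4\pi}=\frac{1}{\theta^2}\,\frac{gM}{4\pi}. \tag{1}
$$

The second is that the coupling which produces $\phi$ in a nucleus also produces it in the early universe and in supernovae.

Burgess and Hernández [1] met both problems while seeking a common origin for the solar, atmospheric and $\beta\beta$ anomalies of the time. They needed $g\simeq10^{-4}$, $M\gtrsim350$ MeV and scalar expectation values of 1 keV. Their nonsupersymmetric model missed the naturalness requirement by one to two orders of magnitude. They report that compositeness did not help, and their solution was supersymmetry with keV splittings in the light multiplets. Burgess and Cline [2] instead made the scalar an exact Goldstone boson carrying lepton number. The amplitude then vanishes with the scalar's momentum, which changes the spectrum and strongly suppresses the rate [3].

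The solar and atmospheric deficits have since been explained by three-flavour oscillations [4], and the $\beta\beta$ excess has gone. The searches continue, however. EXO-200 finds $g<(4\text{–}9)\times10^{-6}$ for a massless scalar [5], and future experiments should reach about $2\times10^{-6}$ for sub-MeV masses [6]. Recent studies treat massive scalars [6,7] and scalars coupled to sterile neutrinos [8], taking the small scalar mass as an input. The second difficulty has also grown. For $m_\phi=1$ MeV, the survey in Ref. [9] quotes $g\lesssim5\times10^{-9}$ from cosmology, and a supernova exclusion of $9\times10^{-10}<g<2\times10^{-5}$. The measured value $N_{\rm eff}=2.990\pm0.070$ [10] leaves no room for the escape used in Ref. [1], which predicted $N_{\rm eff}\simeq2$.

We address both difficulties here. Our first result is a class of renormalizable, nonsupersymmetric models in which eq. (1) is replaced by

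$$
|\delta m_\phi|=\frac{gM}{4\pi}. \tag{2}
$$

This is as small as a loop of *light* neutrinos cut off at $M$. It makes the low-energy theory of Ref. [1] natural, including its keV-scale spontaneous breaking. Our second result is a member of this class in which the coupling probed by $\beta\beta$ decay is more than $7\times10^4$ times the coupling to real neutrinos. We know of no earlier model that combines a natural scalar mass and an observable rate of the ordinary type with the present astrophysical and cosmological bounds.

Several ingredients are borrowed. A nonabelian symmetry of the sterile neutrinos appears in Ref. [2], where it is exact. Removing the leading term of a pseudo-Goldstone potential by symmetry is the idea of little and twin Higgs models [11], and it has been applied to the seesaw sector for other purposes [12]. Inducing an expectation value from a separate sector follows Ref. [13]. Mass matrices for which heavy neutrinos mediate neutrinoless decay while the light ones stay massless at tree level are known from Ref. [14].

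Sections 2 to 6 derive the couplings and the potential in perturbation theory. Section 7 consists of analytic estimates, whose approximations are stated as they are made.

## 2. A Renormalizable Model

### 2.1) The Fields

Let $n_f$ lepton flavours take part. We introduce $k$ multiplets of left-handed singlets, $S_a=(S_a^+,S_a^-)$, where $S_a^\pm$ has $n_f$ components and lepton number $\pm1$. Each is a fundamental of the compact global group $G=Sp(2n_f)$, which is $SU(2)$ for one flavour. The scalars form a real adjoint,

$$
\Sigma=\begin{pmatrix}\phi&\sigma\\ \sigma^T&-\phi^*\end{pmatrix},\qquad
X=\Omega^{-1}\Sigma,\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{3}
$$

Here $\phi$ is symmetric and has lepton number $-2$, while $\sigma$ and $X$ are hermitian. Under $S_a\to US_a$ we have $X\to UXU^\dagger$. The kinetic term is $\frac12{\rm tr}\,\partial\Sigma^\dagger\partial\Sigma$, and the interactions are

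$$
-\mathcal L=\Big[\sum_\alpha y_\alpha(L_\alpha H)S^-_{j\alpha}+\sum_{a<k}\mu_a\,S_a^T\Omega S_{a+1}+\frac h2\,S_k^T\Sigma S_k+{\rm h.c.}\Big]+V_0, \tag{4}
$$

$$
V_0=\frac\lambda2\,{\rm tr}(X^2-F^2)^2+\lambda'\big[{\rm tr}(X^2-F^2)\big]^2 . \tag{5}
$$

The multiplets thus form a chain, with the lepton doublets $L_\alpha$ attached at site $j$ and the scalars at site $k$. All couplings may be taken real, and we take $\lambda>0$, $\lambda'\ge0$. The term $H^\dagger H\,{\rm tr}X^2$ is allowed and is absorbed into $F$. No other Yukawa couplings are needed as counterterms, since each $S_a$ with $a<k$ has its own fermion number which only the masses $\mu_a$ break.

For $n_f=k=1$ the scalar couplings are

$$
\tfrac12h\,(\phi S^+S^+-\phi^*S^-S^-)+h\sigma S^+S^- .
$$

This is the electron sector of Ref. [1], with its two Yukawa couplings made equal and opposite and its Dirac mass promoted to a real field.

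Only the $y_\alpha$ break $G$ in eq. (4), and they preserve the individual lepton numbers. There is also a $Z_4$ symmetry. Under it $\Sigma\to-\Sigma$ and $S_a\to\pm iS_a$, with the sign alternating along the chain, and the leptons rotate so as to compensate $S_j$.

A $G$ transformation brings $X$ to diagonal form with eigenvalues in opposite pairs. The minima of $V_0$, at $X^2=F^2$, therefore form a single orbit, $G/U(n_f)$. Near $\sigma=F$ this orbit is given by $\sigma=(F^2-\phi\phi^*)^{1/2}$, so the Goldstone bosons are exactly the components of $\phi$. We give them a mass with the soft term

$$
V_{\rm soft}=-2Fm_0^2\,{\rm tr}\,\sigma={\rm const}+m_0^2\,{\rm tr}\,\phi^\dagger\phi+\cdots . \tag{6}
$$

Its effects are proportional to $m_0^2$, which can therefore be as small as we like. The issue is what the $y_\alpha$ add to it.

### 2.2) The Neutrino Propagator

Everything we need follows from the fermion propagator in a constant background on the orbit. There $\Sigma/F$ is symmetric and unitary, so $\Sigma=FW^TW$ with $W$ unitary. Define

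$$
S_a=W^\dagger S'_a\quad(k-a\ \text{even}),\qquad S_a=\Omega^{-1}W^TS'_a\quad(k-a\ \text{odd}).
$$

This removes $\Sigma$ from the sterile mass matrix. Up to signs that can be absorbed in the $S'_a$, that matrix becomes $\mathcal J=J\otimes1$. Here $J$ is the real symmetric $k\times k$ matrix with $J_{a,a+1}=\mu_a$, $J_{kk}=hF$ and no other independent entries.

The background survives only in the coupling to the leptons. Write $S_j^-=E^TS_j=w^TS'_j$, where $E$ selects the lower components. Then $w=W^*E$ or $w=W\Omega E$, according to the parity of $k-j$. In both cases

$$
w^\dagger w=1,\qquad w^Tw=\pm\phi/F . \tag{7}
$$

Let $m_D={\rm diag}(y_\alpha v)$, with $v=174$ GeV, and let $d=e_j\otimes w\,m_D$, where $e_j$ is the unit vector at site $j$. For Euclidean momentum $q$, with $x=q^2$, define

$$
\mathcal M=\begin{pmatrix}0&d^T\\ d&\mathcal J\end{pmatrix},\qquad
\mathcal D=\begin{pmatrix}q&\mathcal M^\dagger\\-\mathcal M&q\end{pmatrix}.
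$$

$\mathcal M$ is the full mass matrix. The determinant of $\mathcal D$ is $\det(x+\mathcal M^\dagger\mathcal M)$, and the lower-left block of $\mathcal D^{-1}$ is the lepton-number-violating propagator, $\mathcal M(x+\mathcal M^\dagger\mathcal M)^{-1}$.

The sterile block of $\mathcal D$ has inverse $(x+\mathcal J^2)^{-1}\begin{pmatrix}q&-\mathcal J\\ \mathcal J&q\end{pmatrix}$. Eliminating this block and using eq. (7) leaves the Schur complement

$$
\begin{pmatrix}qZ&-B^\dagger\\ B&qZ\end{pmatrix},\qquad
Z=1+a(x)\,m_D^2,\qquad B=\pm\frac{b(x)}{F}\,m_D\,\phi\,m_D, \tag{8}
$$

where

$$
a(x)=\big[(x+J^2)^{-1}\big]_{jj},\qquad b(x)=\big[J(x+J^2)^{-1}\big]_{jj}. \tag{9}
$$

It follows that

$$
\det(x+\mathcal M^\dagger\mathcal M)=\det(x+\mathcal J^2)\,\det(xZ^2)\,\det\!\Big(1+\frac{Z^{-1}B^\dagger Z^{-1}B}{x}\Big). \tag{10}
$$

It also follows that, between active flavours,

$$
\big[\mathcal M(x+\mathcal M^\dagger\mathcal M)^{-1}\big]_{\alpha\beta}=\mp\frac{g_{\alpha\beta}(x)\,\phi_{\alpha\beta}}{x}+O(\phi^3),\qquad
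g_{\alpha\beta}(x)=\frac{m_{D\alpha}m_{D\beta}\,b(x)}{F\,Z_\alpha Z_\beta}. \tag{11}
$$

Thus $g_{\alpha\beta}(x)$ is the coupling of a soft scalar to a neutrino of virtuality $x$.

## 3. Double Beta Decay

The emitted scalar carries about 1 MeV, and the virtual neutrino carries $p\simeq200$ MeV. To leading order in their ratio, the emission amplitude is the derivative of the neutrinoless amplitude with respect to a constant $\phi_{ee}$.

For exchanged neutrinos of masses $M_i$ and mixings $U_{ei}$, the neutrinoless amplitude is obtained from the light-neutrino one by the replacement [15]

$$
m_{\beta\beta}\to p^2\sum_i\frac{U_{ei}^2M_i}{p^2+M_i^2}.
$$

Ref. [15] finds $p=178$–$211$ MeV for $^{136}$Xe, and the formula reproduces its nuclear calculation to 25% or better. Other nuclear methods [8] would rescale our rates by factors of order one.

The sum is the $ee$ element of eq. (11), up to complex conjugation. The coupling to be compared with experiment is therefore

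$$
g_{\rm eff}=|g_{ee}(p^2)|. \tag{12}
$$

This does not vanish with the scalar's momentum, so the electron spectrum is the ordinary one, with spectral index 1. The suppression found for the exact Goldstone bosons of Ref. [2] is absent because the $y_\alpha$ break $G$.

## 4. Naturalness

We use the criterion of Ref. [1]: in dimensional regularization, the corrections to a small parameter must not exceed the parameter itself. We first set the soft terms to zero.

### 4.1) All Orders

Write the symmetry-breaking coupling as $(L_\alpha H)\,Y_\alpha^TS_j$, and treat the vectors $Y_\alpha$ as spurions of $G$. At $Y_\alpha=0$ the effective potential is constant on the orbit. Rephasing the leptons of flavour $\alpha$ shows that every term contains $Y_\alpha$ and $Y_\alpha^*$ equally often. The second-order terms are therefore

$$
V_2=\sum_\alpha Y_\alpha^T f_\alpha(X)\,Y^*_\alpha,\qquad f_\alpha(UXU^\dagger)=Uf_\alpha(X)U^\dagger ,
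$$

where $f_\alpha$ includes all orders in the other couplings.

On the orbit, $f_\alpha(X)$ commutes with the $U(n_f)$ that fixes $X$. The two eigenspaces of $X$ are inequivalent irreducible representations of this group. By Schur's lemma $f_\alpha=c_0+c_1X$, and covariance makes $c_0$ and $c_1$ constant along the orbit.

The point $-X$ lies on the same orbit, and the $Z_4$ symmetry gives $f_\alpha(-X)=f_\alpha(X)$. Hence $c_1=0$ and $V_2$ is constant. Any displacement of the massive scalars caused by $V_2$ affects the energy only at fourth order.

*The potential for $\phi$ therefore begins at fourth order in the $y_\alpha$, at any number of loops.* This disposes of both dangerous corrections found in Ref. [1]. The mass term of order $h^2M^2$ and the Higgs coupling of order $h^2y^2$ are still generated, but they multiply ${\rm tr}X^2$ and only shift $F$.

### 4.2) One Loop

At one loop only the fermions feel the $y_\alpha$. They contribute $-\int\frac{d^4q}{(2\pi)^4}\ln\det(x+\mathcal M^\dagger\mathcal M)$. In eq. (10) only the last factor depends on $\phi$, so

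$$
V_1=-\frac1{16\pi^2}\int_0^\infty x\,dx\,\ln\det\!\Big(1+\frac{Z^{-1}B^\dagger Z^{-1}B}{x}\Big). \tag{13}
$$

This converges, because $b$ falls at least as fast as $1/x$. Expanding it gives $V_1=\sum_{\alpha\beta}\delta m^2_{\alpha\beta}|\phi_{\alpha\beta}|^2+\cdots$, with

$$
\boxed{\;\delta m^2_{\alpha\beta}=-\frac1{16\pi^2}\int_0^\infty dx\;Z_\alpha Z_\beta\;g_{\alpha\beta}^2(x).\;} \tag{14}
$$

The mass correction is set by the same function that controls $\beta\beta$ decay. The much larger coupling $h$ does not appear separately.

Since $\ln\det(1+A)\le{\rm tr}A$ when $A$ has nonnegative eigenvalues, $|V_1|$ is bounded everywhere by its quadratic term. Measured from its minimum, $V_{\rm soft}$ is at least $m_0^2\,{\rm tr}\,\phi^\dagger\phi$. So $\phi=0$ is the global minimum whenever $m_0^2$ exceeds every $|\delta m_{\alpha\beta}^2|$.

Higher loops are also of fourth order in $y$, by Section 4.1, and carry further loop factors. In particular, closing two Higgs lines instead of setting them equal to $v$ costs $M^2/16\pi^2v^2$, up to a logarithm.

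## 5. Lepton Number Breaking at the keV Scale

Take $k=j=1$. The heavy neutrinos have masses $M_\alpha=(h^2F^2+m_{D\alpha}^2)^{1/2}$ and mixings $\theta_\alpha=m_{D\alpha}/M_\alpha$. Eqs. (8) and (9) give

$$
Z_\alpha=\frac{x+M_\alpha^2}{x+h^2F^2},\qquad \frac bF=\frac h{x+h^2F^2}.
$$

The light mass eigenstates couple to $\phi_{\alpha\beta}$ with strength $\bar g_{\alpha\beta}=(Z_\alpha Z_\beta)^{1/2}g_{\alpha\beta}|_{x=0}=h\theta_\alpha\theta_\beta$, just as in Ref. [1]. Eq. (14) and the Cauchy–Schwarz inequality give

$$
|\delta m^2_{\alpha\beta}|=\frac{h^2m_{D\alpha}^2m_{D\beta}^2}{16\pi^2}\int_0^\infty\frac{dx}{(x+M_\alpha^2)(x+M_\beta^2)}
\le\frac{\bar g_{\alpha\beta}^2M_\alpha M_\beta}{16\pi^2}. \tag{15}
$$

Equality holds for $\alpha=\beta$, which is eq. (2). Table I shows the size of the improvement.

| Case | $M$ | $\theta^2$ | $h$ | Eq. (1) | Eq. (14) |
|---|---|---|---|---|---|
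| Ref. [1], $\bar g=10^{-4}$ | 350 MeV | 0.05 | $2\times10^{-3}$ | 56 keV | 2.8 keV |
| $\bar g=10^{-5}$ | 500 MeV | $10^{-3}$ | $10^{-2}$ | 400 keV | 0.4 keV |
| Model of Section 6 | 1.25 GeV | $10^{-3}$ | 1.5 | 150 MeV | $\le2.2$ keV |

**Table I.** The correction $|\delta m_\phi|$ without and with the symmetry $G$.

A keV expectation value also requires a quartic coupling. We cannot give one to $\phi$ directly, since it would be a hard breaking of $G$. Instead, for each canonically normalized component $\phi$ that is to condense, we add a singlet $\eta$ with the same charges:

$$
V=m_\phi^2|\phi|^2-\kappa^2(\eta^*\phi+{\rm c.c.})+m_\eta^2|\eta|^2+\xi|\eta|^4 . \tag{16}
$$

Here $m_\phi^2=m_0^2+\delta m^2$.

The mixing term has dimension two, and at $\kappa=0$ the field $\eta$ decouples from everything else. Graphs that would generate $|\eta|^2H^\dagger H$ or $|\eta|^2{\rm tr}X^2$ contain at least two insertions of $\kappa^2$ and need no such counterterms. Thus $\eta$ learns of the heavy scales only through $\phi$, which is protected. The values of $\kappa$ and $m_\eta$ can naturally be of order keV, even with $\xi\sim1$.

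The minimum of eq. (16) is at

$$
|\eta|^2=\frac{\kappa^4/m_\phi^2-m_\eta^2}{2\xi},\qquad \phi=\frac{\kappa^2}{m_\phi^2}\,\eta . \tag{17}
$$

For the first row of Table I, $m_0=4.1$ keV gives $m_\phi=3$ keV, with no delicate cancellation. Choosing $\kappa^2=6$ keV$^2$, $m_\eta^2=2$ keV$^2$ and $\xi=\frac12$ then gives $\langle\phi\rangle=0.94$ keV and a neutrino mass of $0.094$ eV. The associated majoron is exactly massless, with decay constant $(\langle\phi\rangle^2+\langle\eta\rangle^2)^{1/2}=1.7$ keV.

Doing this for $\phi_{ee}$ and $\phi_{e\mu}$, with $n_f=2$, breaks $U(1)_e\times U(1)_\mu$ spontaneously at the keV scale. We recover the mass matrix, the two majorons, the neutrino decays and the $\beta\beta$ rate of Ref. [1], now naturally and without supersymmetry. With $n_f=3$, any Majorana mass matrix can be obtained in the same way.

This version of the model still couples its scalars to real neutrinos with full strength. We remedy that next.

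## 6. A Model with Off-Shell Couplings

### 6.1) The Model

Take one flavour, the electron, with $k=3$ and $j=2$. We omit $\eta$, so that lepton number is conserved. Then

$$
J=\begin{pmatrix}0&\mu_1&0\\ \mu_1&0&\mu_2\\0&\mu_2&hF\end{pmatrix},\qquad
b+iqa=\big[(J-iq)^{-1}\big]_{22}=\frac{-iq\,(hF-iq)}{-hF(x+\mu_1^2)+iq\,(x+\mu_1^2+\mu_2^2)} .
$$

Writing $P(x)=\det(x+J^2)$, the real part is $b=-hF\mu_2^2\,x/P$. Therefore

$$
|g(x)|=\frac{C\,x}{P(x)\,Z^2(x)},\qquad C=h\,m_D^2\,\mu_2^2 . \tag{18}
$$

The coupling vanishes on shell, but not at nuclear momenta.

The reason is that $\nu_e$ and $S_1^+$ enter the mass terms only as $(m_D\nu_e+\mu_1S_1^+)S_2^-$. The orthogonal combination, $\nu_0\propto\mu_1\nu_e-m_DS_1^+$, is the light neutrino. If the electroweak boson fields are frozen at their vacuum values, $\nu_0$ is a free field. Its couplings to $\phi$ therefore vanish to all orders in $h$ and $\lambda$. The total heavy admixture in $\nu_e$ is $\theta^2=m_D^2/(\mu_1^2+m_D^2)$.

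Electroweak loops do induce a coupling. To lowest order in $m_D$, the one-loop Majorana mass of an active neutrino is [16]

$$
\delta m_\nu=\frac{\sqrt2G_F}{16\pi^2}\,d^T\mathcal J\left[\frac{3\ln(\mathcal J^2/m_Z^2)}{\mathcal J^2/m_Z^2-1}+\frac{\ln(\mathcal J^2/m_H^2)}{\mathcal J^2/m_H^2-1}\right]d
=\frac{\sqrt2G_F}{16\pi^2}\int_0^\infty dx\,B(x)\left[\frac{3m_Z^2}{x+m_Z^2}+\frac{m_H^2}{x+m_H^2}\right]. \tag{19}
$$

Its derivative with respect to $\phi$ is the on-shell coupling, $g_{\rm loop}$. A two-site chain would also have $g(0)=0$. The third site makes $B$ fall as $1/x^2$, which removes a large logarithm from eq. (19).

Let $\bar M$ be the geometric mean of the moduli of the eigenvalues of $J$. Hölder's inequality gives $P\ge(x+\bar M^2)^3$. We also have $Z\ge1$, and the last bracket in eq. (19) is at most 4. Eqs. (12), (14) and (19) then give

$$
g_{\rm eff}\simeq\frac{Cp^2}{P(p^2)},\qquad
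|\delta m_\phi|\le\frac{C}{4\pi\sqrt{30}\,\bar M^3},\qquad
g_{\rm loop}\le\frac{\sqrt2G_F}{8\pi^2}\,\frac{C}{\bar M^2}. \tag{20}
$$

For a concrete example, choose $hF=M$, $\mu_1^2=M^2-\Delta^2$ and $\mu_2^2=2\Delta^2$. The eigenvalues of $J$ are then $M-\Delta$, $-M$ and $M+\Delta$. We take

$$
M=1.25\ {\rm GeV},\quad\Delta=0.25\ {\rm GeV},\quad h=1.5,\quad\theta^2=10^{-3},\quad m_\phi=0.5\ {\rm MeV}. \tag{21}
$$

The heavy Dirac neutrinos lie at 1, 1.25 and 1.5 GeV. For $\lambda=\frac12$ and $\lambda'=0$, the radial scalar lies at 1.2 GeV. With $C=2.81\times10^{-4}$ GeV$^4$, $\bar M^3=1.875$ GeV$^3$ and $p=200$ MeV, we find

$$
g_{\rm eff}=2.9\times10^{-6},\qquad|\delta m_\phi|\le2.2\ {\rm keV},\qquad g_{\rm loop}\le3.9\times10^{-11}. \tag{22}
$$

The scalar mass reduces the $^{136}$Xe phase space [7] by about a factor of two. Scaling from the limit of $4.3\times10^{24}$ yr in Ref. [5] gives a half-life of roughly $(1\text{–}8)\times10^{25}$ yr.

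### 6.2) Neutrino Masses and Laboratory Bounds

We add three singlets, $\chi_i$, with lepton number $-1$. Small Yukawa couplings $L_\alpha H\chi_i$ give the light neutrinos Dirac masses, which can reproduce any oscillation data.

We also give one combination, $\chi$, the soft mass term $m_\chi\,\chi S_3^+$, with $\theta_\chi\equiv m_\chi/hF=10^{-4}$. This term does not involve $\nu_0$. It is another spurion in the fundamental of $G$, so by Section 4.1 it affects the potential only at orders $\theta^2\theta_\chi^2$ and $\theta_\chi^4$.

The light state $\chi$ now has a component $-\theta_\chi$ along $S_3^-$. It therefore couples to the scalar with strength $g_\chi=h\theta_\chi^2=1.5\times10^{-8}$, and it lets the lightest heavy neutrino, $N_1$, decay invisibly. The corresponding eigenvector of $J$ is proportional to $(\sqrt{3/2},1,-\sqrt2)$. Hence $|U_{e1}|^2=\theta^2/3$ and

$$
\Gamma(N_1\to\chi\phi)=\frac49\,\frac{h^2\theta_\chi^2M_1}{32\pi}=1.0\times10^{-10}\ {\rm GeV}. \tag{23}
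$$

The weak width of $N_1$ is about $10^{-16}$ GeV [17]. The two heavier states decay promptly to $N_1$ by emitting scalars.

- *Direct searches:* The heavy neutrinos are above the range of kaon peak searches [18]. Their proper decay lengths are microns or less and their visible branching fractions are about $10^{-6}$ or less. Beam-dump and collider searches for visible decays therefore do not constrain them.

- *Universality:* The ratio $\Gamma(\pi\to e\nu)/\Gamma(\pi\to\mu\nu)$ is lowered by $\theta^2=0.1\%$. The PIENU measurement agrees with the standard model within its error of 0.24% [19].

## 7. Cosmological and Supernova Bounds

Because $\phi$ carries a conserved lepton number, it has no linear coupling to photons, electrons or nucleons. It is produced either through $g_{\rm loop}$ or through the heavy neutrinos.

### 7.1) Production from Light Neutrinos

The width of $\phi$ into active neutrinos is $\Gamma_\nu=g_{\rm loop}^2m_\phi/32\pi$. In terms of the neutrino temperature $T$, the expansion rate obeys $\mathsf H\ge5.44\,T^2/M_P$, with $M_P=1.22\times10^{19}$ GeV. Therefore

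$$
\epsilon\equiv\frac{\Gamma_\nu}{\mathsf H(T=m_\phi)}\le0.068 . \tag{24}
$$

A conventional model with the same $g_{\rm eff}$ has $\epsilon\simeq4\times10^8$. Its scalars are in equilibrium during nucleosynthesis, however low the reheating temperature.

We use Maxwell–Boltzmann statistics, and overestimate the production by ignoring the depletion of the neutrinos. Let $u=m_\phi/T$. Inverse decays create each of $\phi$ and $\phi^*$ at the rate $\Gamma_\nu m_\phi^2TK_1(u)/2\pi^2$ per unit volume. Almost every scalar then decays to two $\chi$'s or two $\bar\chi$'s, because $g_\chi\gg g_{\rm loop}$. The density of either species thus obeys

$$
n_\chi\le\frac{\epsilon\,T^3}{\pi^2}\,I(u),\qquad I(u)=\int_0^us^3K_1(s)\,ds\le\min\Big(\frac{u^3}3,\frac{3\pi}2\Big). \tag{25}
$$

Little happens before the neutrinos decouple, at $u\simeq\frac13$. The energy transferred by then is at most $2\epsilon u^3T^4/3\pi^2$. In units of one neutrino species, $\rho_1=7\pi^2T^4/120$, this is $3\times10^{-4}$.

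Nor is the neutron abundance disturbed. A $\nu_e$ of energy $E$ is absorbed at a rate of at most $2\Gamma_\nu m_\phi T/E^2$, so its fractional depletion is below $\frac23\epsilon u^3(T/E)^2$. This is about $10^{-3}$ for $T=0.7$ MeV and $E=4T$.

After decoupling, moving energy from $\nu$ to $\chi$ does not change $N_{\rm eff}$. It grows only while energy is stored in the massive scalars [20]:

$$
\frac{dN_{\rm eff}}{d\ln u}=\frac{(\rho-3\mathsf p)_\phi}{\rho_1},
$$

where $\mathsf p$ is the pressure. The rate for $\phi\to\chi\chi$ is $10^4\,\mathsf H$ at $u=1$. We may therefore treat $\phi$ and $\chi$ as a gas in equilibrium, with its own temperature $T_d$ and fugacities $z^2$ and $z$. Then $n_\chi=zT_d^3/\pi^2$, and with $s=m_\phi/T_d$,

$$
(\rho-3\mathsf p)_\phi=\frac{z^2m_\phi^3T_dK_1(s)}{\pi^2}=\frac{\pi^2n_\chi^2}{m_\phi^2}\,s^5K_1(s)\le13.1\,\frac{\pi^2n_\chi^2}{m_\phi^2}.
$$

The last step uses the maximum of $s^5K_1(s)$, so we do not need to know $T_d$. Inserting eq. (25), for which $\int_0^\infty I^2\,du/u^3\le2.85$, gives

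$$
\Delta N_{\rm eff}\le\frac{13.1\times120}{7\pi^4}\times2.85\,\epsilon^2=6.6\,\epsilon^2\lesssim0.03 . \tag{26}
$$

This is well within the measured range [10]. The bound scales as $(h\theta^2)^4$, and reaches 0.1 at $g_{\rm eff}\simeq4\times10^{-6}$. Once the scalars have decayed, $\nu$ and $\chi$ both stream freely, since $g_\chi^2/m_\phi^2\ll G_F$.

### 7.2) Production from Heavy Neutrinos

Each $N_1$ made by the weak interactions decays into $\phi$ and $\chi$. By detailed balance, the power transferred per unit volume is

$$
\mathcal Q\simeq M_1\Gamma_w\,g_N\Big(\frac{M_1T}{2\pi}\Big)^{3/2}e^{-(M_1-\mu_\nu)/T}. \tag{27}
$$

Here $\Gamma_w$ is the weak absorption rate, $g_N$ counts states and $\mu_\nu$ is the $\nu_e$ chemical potential. We take $\Gamma_w=10^{-15}$ GeV, ten times the vacuum width, to allow for collisions and for the heavier states. Production of $\chi\phi$ through virtual heavy neutrinos is slower than ordinary weak processes by at least $(h\theta\theta_\chi)^2/16\pi^2\sim10^{-13}$, and we neglect it.

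- *The early universe:* With $g_N=4$, $\mu_\nu=0$ and $T=40$ MeV, we have $\mathcal Q\simeq3\times10^{-29}$ GeV$^5$. This adds $\Delta N_{\rm eff}\sim(T/M_1)\,\mathcal Q/\mathsf H\rho_1\sim10^{-3}$. At appreciably higher temperatures the sterile sector thermalizes, which is excluded unless it is later diluted. We therefore assume that reheating populates only the ordinary particles, at a temperature below about 40 MeV. Observations require only that this temperature exceed several MeV [21].

- *Supernovae:* With $g_N=2$, $T=30$ MeV and $\mu_\nu=200$ MeV, we have $\mathcal Q\simeq2\times10^{-30}$ GeV$^5$. The usual cooling limit, $10^{19}$ erg g$^{-1}$ s$^{-1}$ at $3\times10^{14}$ g cm$^{-3}$ [22], corresponds to $9\times10^{-30}$ GeV$^5$. Direct production by $\nu\nu\to\phi$ is harmless, since $g_{\rm loop}$ lies more than an order of magnitude below the excluded band [9].

The supernova estimate depends exponentially on the core temperature. A hotter core would require heavier neutrinos. At fixed $h$, $\theta$ and $\Delta/M$, this lowers $g_{\rm eff}$ as $M^{-2}$ and raises $g_{\rm loop}$ as $M^2$.

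## 8. Conclusions

The light scalars needed for $\beta\beta$ decay can be natural without supersymmetry. When they are the pseudo-Goldstone bosons of $Sp(2n_f)/U(n_f)$, their potential starts at fourth order in the active-sterile mixing, and its leading term is eq. (14). This improves the naturalness bound of Ref. [1] by $\theta^{-4}$ in the squared mass, a factor of $10^6$ for $\theta^2=10^{-3}$. It also permits spontaneous lepton-number breaking at 1 keV.

The same symmetry allows a Yukawa coupling of order one. That is what makes it possible to decouple the scalar from real neutrinos while keeping an observable $\beta\beta$ rate. Table II collects the results for our example.

| Criterion | Requirement | Model of eq. (21) |
|---|---|---|
| $\beta\beta$ decay | $g_{\rm eff}<(4\text{–}9)\times10^{-6}$ | $2.9\times10^{-6}$ |
| Naturalness | $\lvert\delta m_\phi\rvert\lesssim0.5$ MeV | $\le2.2$ keV |
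| Lepton universality | $\theta^2\lesssim$ few $\times10^{-3}$ | $10^{-3}$ |
| Supernova, $\nu\nu\to\phi$ | on-shell coupling $\lesssim10^{-9}$ | $\le3.9\times10^{-11}$ |
| Supernova, heavy neutrinos | $\mathcal Q\lesssim9\times10^{-30}$ GeV$^5$ | $\sim2\times10^{-30}$ GeV$^5$ |
| Radiation density | $\Delta N_{\rm eff}\lesssim0.1$ | $\lesssim0.03$ |

**Table II.** Constraints on the model of Section 6. The last two rows are analytic estimates, and the last assumes a maximum temperature below about 40 MeV.

The small scales in these models are stable, but we have not explained their size. The cosmology of Section 7 needs a low reheating temperature, and the supernova margin should be checked with a realistic stellar profile. Nothing here revives the neutrino-decay explanation of the solar deficit.

The model of Section 6 can be tested in several ways. It predicts an ordinary scalar-emitting spectrum whose endpoint is lowered by $m_\phi$, at a strength comparable to the projected reach of future experiments [6], with no accompanying neutrinoless line. It also predicts a deficit of about 0.1% in $\pi\to e\nu$, and invisible neutrinos near 1 GeV that would appear as missing-mass peaks in leptonic charm decays.
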